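\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Ham}{\operatorname{Ham}_c}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ss}{{\mathcal S}}

\begin{document}

\title[Density of Fragile Hypersurfaces]{Density of Hypersurfaces with Fragile Leafwise Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed orientable hypersurface in a symplectic manifold of dimension at least four is a $C^0$-limit of smooth hypersurfaces whose leafwise intersections can all be destroyed by arbitrarily $C^0$-small autonomous Hamiltonians. Ginzburg and G\"urel proved this for the round sphere in $\R^{2n}$. Our approximation holds in every H\"older norm of exponent less than one, while the corresponding statement in $C^1$ is false. The Hamiltonians can also be taken small in some H\"older norm. The main step is the construction of a thin symplectic plug which undoes the return map of an arbitrary characteristic flow.
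\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper is concerned with how common it is for a hypersurface to lose all of its leafwise intersections under small Hamiltonian perturbations. We prove that the hypersurfaces with this property are $C^0$-dense among all closed orientable hypersurfaces, in every symplectic manifold of dimension at least four. In particular, no condition on the ambient manifold or on the isotopy class of an orientable hypersurface can make leafwise intersections persist under Hofer-small perturbations.

We first recall what is known. Let $M$ be a closed hypersurface in a symplectic manifold $W$, and let $\varphi$ be a Hamiltonian diffeomorphism. A point $w\in M$ is a \emph{leafwise intersection} of $M$ and $\varphi(M)$ if $\varphi(w)$ lies on the characteristic of $M$ through $w$. By the work of Moser, \cite{Mo}, and Banyaga, \cite{Ba80}, such points exist when $\varphi$ is $C^1$-close to the identity. Ziltener, \cite{Zi:C0}, showed that it is enough for $\varphi$ to be the end point of a $C^0$-small Hamiltonian isotopy. These results put no restrictions on $M$.

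The situation is different when only the generating Hamiltonian is $C^0$-small or, more generally, when $\varphi$ is small in Hofer's norm. Hofer, \cite{Ho}, proved that leafwise intersections then exist if $M\subset\R^{2n}$ has restricted contact type; see also \cite{EH}. Later results, e.g., \cite{AF,Dr,Gi,Gu,Ka,Zi}, cover other ambient manifolds and coisotropic submanifolds of higher codimension. Each of them assumes either a contact type condition or that the characteristic foliation is a fibration.

Ginzburg and G\"urel, \cite{GG}, showed that some assumption is needed. Let us call $M$ \emph{fragile} if there are autonomous Hamiltonians $F_k$, supported in one compact set and $C^0$-converging to zero, whose time-one maps have no leafwise intersections on $M$. The main theorem of \cite{GG} provides fragile spheres in $\R^{2n}$, $2n\geq4$, arbitrarily $C^0$-close to the round sphere. To our knowledge, this has remained the strongest result in the negative direction.

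The construction in \cite{GG} depends on the characteristic foliation of the round sphere being a fibration. For this reason a small translation has only two leafwise intersections, and each of them can be removed by a plug. On a general hypersurface, characteristics come back close to their starting points without closing up. Even a $C^\infty$-small map can then have infinitely many leafwise intersections, carried by long arcs all over the hypersurface. Our task is to eliminate this recurrence by a $C^0$-small perturbation. (A different kind of dynamical flexibility of such perturbations, for invariant submanifolds of high codimension, is established in \cite{CP}.)

\subsection{Main results}
Let $(W^{2n},\sigma)$ be a symplectic manifold without boundary. The Hamiltonian vector field of $F$ is defined by $i_{\xi_F}\sigma=-dF$. Its flow is denoted by $\varphi_F^t$ and its time-one map by $\varphi_F$. Manifolds, embeddings and Hamiltonians are $C^\infty$-smooth.

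\begin{Theorem}
\label{thm:main}
Let $N$ be a closed orientable hypersurface in $W^{2n}$, $2n\geq4$, and let $U$ be a neighborhood of $N$. There is a sequence of embeddings $j_i\colon N\to U$ with the following properties.
\begin{itemize}
\item[(i)] The maps $j_i$ are isotopic to the inclusion, are bounded in $C^1$, and $C^0$-converge to the inclusion.
\item[(ii)] Every hypersurface $M=j_i(N)$ is fragile: there are autonomous Hamiltonians $F_k\stackrel{C^0}{\to}0$, supported in one compact subset of $U$, such that $M$ and $\varphi_{F_k}(M)$ have no leafwise intersections.
\item[(iii)] Moreover, $F_k\to0$ in the H\"older norm $C^\beta$, for some $\beta>0$ independent of~$i$.
\end{itemize}
\end{Theorem}

For instance, the theorem applies to every closed hypersurface in $\R^{2n}$, to the unit cotangent bundle of any closed Riemannian manifold of dimension at least two, and to the non-separating hypersurface $T^{2n-1}\subset T^{2n}$ with any symplectic form.

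\begin{Remark}[Sharpness]
By (i) and interpolation, $j_i$ converges to the inclusion in $C^\alpha$ for every $\alpha<1$. Convergence in $C^1$ is impossible in general. Indeed, a hypersurface $C^1$-close to the round sphere is transverse to the radial vector field. It therefore has restricted contact type and is not fragile by \cite{Ho}. The Hamiltonians $F_k$ can never converge to zero in $C^1$, by \cite{Zi:C0}. We do not know the optimal exponent in (iii). The question raised in \cite{GG} of whether leafwise intersections persist on stable hypersurfaces is not settled here.
\end{Remark}

\subsection{Outline of the proof}
Choose a finite union $T\subset N$ of small transverse discs which cuts all characteristics into short arcs. The first return map $P_T\colon T\to T$ is discontinuous, but piecewise symplectic. We insert into $N$ a thin plug whose holonomy on $T$, wherever it is defined, is $P_T^{-1}$. A characteristic which reaches the end of one of the short arcs is then either trapped or sent back to the beginning of the same arc. This is Proposition \ref{prop:short}. Once it is available, a suitable small Hamiltonian has only finitely many leafwise intersections, and we remove them by the method of \cite{GG}.

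The proof of the proposition has two parts. First, we show that arbitrarily thin plugs realize, as their holonomy, all Hamiltonian diffeomorphisms of a transversal and all even permutations of congruent pieces of it. The building block is a plug whose holonomy is a Hamiltonian flow on a band and the identity off the band. Second, we show that $P_T$ is always a product of a Hamiltonian diffeomorphism and permutations of pieces, provided that extra room is allowed. The obstruction to this lies in an abelian group. We prove that it is a cobordism invariant, and that it vanishes because every closed orientable hypersurface bounds in a suitable sense.

Several ingredients come from earlier work. Plugs made of two mutually cancelling halves go back to Wilson, \cite{Wi}, and our traps are variants of the symplectic plugs in \cite{Ci,GG}. The idea of shrinking a fixed trap by Hamiltonian diffeomorphisms and then conjugating is due to Ginzburg and G\"urel, \cite{GG}; we implement it by an explicit shear. The tower and commutator arguments in Section \ref{sec:pf} are adapted from the theory of topological full groups; see \cite{Ma,Ne}. Plugs are related to the abelianization of a transformation group, for a different purpose, in \cite{ES}.

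In Section \ref{sec:plugs} we construct the basic plugs, state Proposition \ref{prop:short}, and deduce Theorem \ref{thm:main} from it. Section \ref{sec:pf} contains the proof of the proposition.

\section{Symplectic plugs}
\label{sec:plugs}

\subsection{Plugs}
Let $(X,\omega)$ be a connected non-compact symplectic manifold of dimension $2m=2n-2$. We equip $X\times\R^2$ with coordinates $(z,t,y)$ and the form $\omega+dt\wedge dy$, so that $\xi_t=\p_y$ and $\xi_y=-\p_t$. A \emph{box} for $N\subset W$ is an open subset of $W$ symplectically identified with $X\times I\times(-a,a)$, where $I$ is an interval, in which $N$ is given by $y=0$. By the neighborhood theorem, every compact connected hypersurface of $N$ with non-empty boundary, transverse to the characteristics, lies in a slice $\{t=\mathrm{const},\,y=0\}$ of a box. Rescaling $(t,y)\mapsto(\kappa t,y/\kappa)$, we can give $I$ any length.

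Set $j_0(z,t)=(z,t,0)$. A \emph{plug} over $X$ is the image $Q$ of an embedding $j\colon X\times\R\to X\times\R^2$ such that
\begin{itemize}
\item[(P1)] $j$ is connected to $j_0$ by an isotopy which preserves $t$ and is supported in a compact subset of $X\times(0,1)$;
\item[(P2)] if a line parallel to the $y$-axis meets $Q$ at more than one point, then $t$ and $y$ are constant on the characteristic of $Q$ through each of these points.
\end{itemize}
We orient the characteristics of $Q$ so that they are directed by $\p_t$ outside a compact set. The \emph{holonomy} of $Q$ is the partially defined map which sends $z$ to $z'$ when the characteristic entering at $(z,0,0)$ exits at $(z',1,0)$. A sequence of plugs is \emph{shrinking} if the embeddings are bounded in $C^1$, and the isotopies in (P1) have a common compact support and converge uniformly to $j_0$. Two plugs can be concatenated after rescaling $(t,y)$. This operation composes the holonomies and preserves shrinking sequences.

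All our plugs are built from two surfaces in the space $\R^3$ with coordinates $(x,t,y)$. Fix a closed interval $J\subset(0,1/2)$ and a smooth function $\lambda(t)\geq0$ with zero set $J$. Let $e\colon\R\to\R$ be a smooth odd bijection with $e'(0)=0$ and $e'>0$ elsewhere. The equation
\begin{equation}
\label{eq:v}
x=e(v)+\lambda(t)v
\end{equation}
defines a continuous function $v(x,t)$, smooth off $\{0\}\times J$. Let $\chi$ be a cut-off function supported in $(-1/2,1/2)\times(0,1/2)$ and equal to one near $\{0\}\times J$. Set
$$
G(x,t)=(\chi v)(x,t)-(\chi v)(x,t-1/2).
$$
Then $G(0,t)=0$ and $\int G(x,t)\,dt=0$.

The \emph{trap} is the graph $y=G(x,t)$ for $e(v)=v^3$. We call $x=0$ its singular value.

To define the \emph{tooth}, take instead a function $e$ vanishing to infinite order at $0$. Let $\theta(x)=x$ on $[0,1]$ and $\theta(x)=0$ elsewhere, and let $b(t)\geq0$ be a smooth function with integral one, supported in the interior of $J$. The tooth is the union of the graph
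$$
y=G(x,t)-G(x-1,t)+b(t)\theta(x)
$$
and the wall $\{x=1,\ 0\leq y\leq b(t)\}$, which fills in the jump. Its singular values are $x=0$ and $x=1$.

\begin{Lemma}
\label{lemma:surface}
Let $\Sigma$ be the trap or the tooth. Then $\Sigma$ is a smooth surface, and it is tangent to the plane $x=\mathrm{const}$ at every point where $x$ is singular and $t\in J$. It has a regular parametrization $(u,t)\mapsto(\hat x(u,t),t,\hat y(u,t))$ with $\p\hat x/\p u\geq0$, equal to $(u,t,0)$ outside a compact subset of $(-1/2,3/2)\times(0,1)$.
\end{Lemma}

\begin{proof}
The set $\Sigma$ is a smooth graph over the $(x,t)$-plane, except at the points where $x$ is singular and $t\in J\cup(J+1/2)$. We claim that near each such point it is a graph $x=\phi(t,y)$, where $\phi$ is smooth and $d\phi=0$ at the point.

For the trap, and for the tooth when $t$ is not in the support of $b$, the surface is given by $x=e(y)+\lambda(t)y$, up to a translation in $(x,t)$ and the sign of $y$. The claim is clear in this case.

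It remains to consider the tooth for $t$ in the interior of $J$. The function $e_+=\max(e,0)$ is smooth. Near $x=0$ we have $x=e(v)$ and $y=v+b(t)e_+(v)$. The second equation determines $v$ as a smooth function of $(t,y)$, and the claim follows. Near $x=1$, write $x=1+e(v)$. Then $y=-v$ for $v>0$, and $y=-v+b(t)(1+e(v))$ for $v\leq0$. Near $y=b(t)$ the latter equation has a smooth solution $v=\nu(t,y)$, which is negative exactly when $y>b(t)$. Hence, near the wall, $\Sigma$ is given by
$$
x=1+e_+(-y)-e_+(-\nu(t,y)),
$$
where the last term is extended by zero to $y\leq b(t)$. This proves the claim.

It follows that $t$ has no critical points on $\Sigma$. Its levels are connected curves along which $x$ is non-decreasing. Parametrize them by arc length, with $u=x$ for $x\leq-1/2$. A $t$-dependent change of the parameter then makes $u=x$ outside a compact subset of the given rectangle.
\end{proof}

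A \emph{collar} in $X$ is an open subset identified with the product of a closed manifold $Y$ and an open interval. We denote the projection to the interval by $H$. For $c$ in this interval and small $s>0$, let $Q(c,s)$ be the hypersurface given over the collar by
\begin{equation}
\label{eq:Q}
\big((H(z)-c)/s,\ t,\ y/s\big)\in\Sigma
\end{equation}
and by $y=0$ elsewhere. We again call it a trap or a tooth. Its singular levels are $H=c$ for the trap, and $H=c$ and $H=c+s$ for the tooth.

\begin{Lemma}
\label{lemma:plug}
The hypersurface $Q(c,s)$ is a plug, and these plugs shrink as $s\to0$, uniformly for $c$ in a compact set. The holonomy is undefined on the singular levels. Off these levels, the holonomy of the trap is the identity, and the holonomy of the tooth is $\varphi_H$ on $\{c<H<c+s\}$ and the identity elsewhere.
\end{Lemma}

\begin{proof}
Take the product of the identity map of $Y$ with
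$$
(u,t)\mapsto\Big(c+s\hat x\big(\tfrac{u-c}{s},t\big),\ t,\ s\hat y\big(\tfrac{u-c}{s},t\big)\Big).
$$
This embedding is $O(s)$-close to $j_0$, and its first derivatives are bounded independently of $s$. Since $\p\hat x/\p u\geq0$, linear interpolation with $(u,t,0)$ gives the isotopy in (P1).

Locally $Q(c,s)$ is a regular level of a function $\Phi(H(z),t,y)$, whose Hamiltonian vector field is
$$
\Phi'_x\,\xi_H-\Phi'_y\,\p_t+\Phi'_t\,\p_y .
$$
Thus $H$ is constant on characteristics. By Lemma \ref{lemma:surface}, $\Phi'_t=\Phi'_y=0$ at the points of a singular level with $t\in J$. By uniqueness of solutions, $t$ and $y$ are constant on the entire characteristic through such a point. This proves (P2), for vertical segments occur only in the wall and only for $t\in J$. It also shows that no characteristic on a singular level crosses the plug.

Near any other level we can take $\Phi=K(x,t)-y$ with $K$ smooth. The holonomy is then the flow of $H$ for the time $\frac{d}{dx}\int K(x,t)\,dt$. The integral equals $0$ for the trap and $s\,\theta((x-c)/s)$ for the tooth.
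\end{proof}

The proof of Theorem \ref{thm:main} rests on the following result. Lengths are measured in a fixed Riemannian metric.

\begin{Proposition}
\label{prop:short}
Let $N\subset W^{2n}$, $2n\geq4$, be a closed connected orientable hypersurface, and let $\delta>0$. There exist a box $B=X\times(-1,2)\times(-a,a)$, relatively compact in a larger box, a compact set $B_0\subset B$, and a shrinking sequence of plugs $Q_i$ over $X$ with the following property. Let $N_i$ be obtained from $N$ by replacing $N\cap B$ with $Q_i\cap B$. Then $N_i\setminus B_0=N\setminus B_0$, and any two points of this set lying on one characteristic of $N_i$ are joined by an arc of a characteristic of $N$ of length less than $\delta$.
\end{Proposition}

\subsection{Proof of Theorem \ref{thm:main}}
We now derive the theorem from the proposition. Replacing $W$ by disjoint open neighborhoods of the components of $N$, we may assume that $W=U$ and that $N$ is connected.

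\smallskip
\emph{Step 1: the hypersurfaces.}
Choose $\delta$ so that every ball of radius $2\delta$ in $N$ lies in a box. Then the following holds.
\begin{itemize}
\item[($*$)] Suppose that $w_k\to w$ and $w'_k\to w$ are joined by characteristic arcs of $N$ of length less than $\delta$. Then these arcs shrink to $w$. Hence, in any box containing $w$, the points $w_k$ and $w'_k$ have the same $z$-coordinate for large $k$.
\end{itemize}
Apply Proposition \ref{prop:short} with this $\delta$.

Extend the function $t$ from $N\cap B$ to a Morse function $F$ on $N$. Its critical points lie outside $\bar B$. By the Morse lemma, after composing $F$ with a diffeomorphism supported near these points, we can assume that each critical point $p$ is the center of a box
$$
B_p=D\times(-4,4)\times(-4r,4r)
$$
in which $F=F(p)+q(z)+\mu t^2$ on $N$. Here $D\subset\R^{2m}$ is a ball, $q$ is a non-degenerate quadratic form, and $\mu\neq0$. We take these boxes disjoint from each other and from $B$. Extend $F$ to a compactly supported function on $W$ so that $F=t$ on $B$ and, in every $B_p$,
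\begin{equation}
\label{eq:F}
F=F(p)+q(z)+\mu t^2-y\ \text{ for }|y|\leq r/2,\qquad F=0\ \text{ for }|y|\geq r .
\end{equation}

In $D$, consider the function $H=|z-z_0|^2$ for a small $z_0\neq0$, and its level $c=H(0)$. A thin spherical shell about this level is a collar, contained in a compact set $D_0\subset D$. Insert into $N_i$, in each $B_p$, two copies of the trap $Q(c,1/i)$: one in $0<t<1$, and one translated to $2<t<3$. The resulting hypersurfaces are the images of embeddings $j_i$ satisfying (i), by Proposition \ref{prop:short} and Lemma \ref{lemma:plug}.

From now on we fix a large $i$ and set $M=j_i(N)$. In $B_p$, the hypersurface $M$ is a graph $y=K(H(z),t)$, where $|K|<r$ and $K$ has zero integral in $t$ across each of the two traps. The function $K$ is H\"older of exponent $1/3$. Indeed, for $v=v(x,t)$ and $v'=v(x',t')$, equation \eqref{eq:v} gives
$$
\tfrac14|v-v'|^3\leq\big|v^3-v'^3+\lambda(t)(v-v')\big|\leq|x-x'|+|\lambda(t)-\lambda(t')|\,|v'| .
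$$

\smallskip
\emph{Step 2: shrinking the traps.}
Let $\eps>0$ be small, and let $\tilde K$ be the mollification of $K$ at the scale $\rho=\mathrm{const}\cdot\eps^9$. For a small enough constant,
$$
|K-\tilde K|<|\mu|\eps^3/16 .
$$
The function $\tilde K$ still has zero integral across each trap, and $|\tilde K|<r$. Therefore $R(x,t)=\int_{-4}^t\tilde K(x,\tau)\,d\tau$ is supported in $\{0<t<1\}\cup\{2<t<3\}$. Let $\eta'$ be the time-one map of the Hamiltonian $-R(H(z),t)$, cut off in the region $3r<|y|<4r$. For $|y|\leq2r$ we have
\begin{equation}
\label{eq:shear}
\eta'(z,t,y)=\Big(\varphi_H^{-R'_x(H(z),t)}(z),\ t,\ y-\tilde K(H(z),t)\Big).
\end{equation}
Thus $\eta'(M)$ is the graph $y=(K-\tilde K)(H(z),t)$ in $B_p$.

Next, fix a function $\zeta$ supported in $D\times(-2,2)\times(-r,r)$ and equal to one near $D_0\times[0,1]\times[-r/2,r/2]$. Let $\eta''$ be the flow of $ty\zeta$ for the time $\log(4/\eps)$. It preserves $\{y=0\}$ and the function $z$ on this set. It acts on the first trap of $\eta'(M)$ by $(z,t,y)\mapsto(z,\eps t/4,4y/\eps)$, and it does not move the second trap.

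Let $\eta_\eps$ be equal to $\eta''\eta'$ in every $B_p$ and to the identity elsewhere, and set $M^\eps=\eta_\eps(M)$. Outside the boxes $B_p$ we have $M^\eps=N_i$. In $B_p$, the hypersurface $M^\eps$ has the following properties:
\begin{itemize}
\item[(a)] it lies in $\{|y|<|\mu|\eps^2/4\}$;
\item[(b)] it differs from $N$ only in two traps, which lie over $D_0\times[0,\eps/4]$ and $D_0\times[2,3]$;
\item[(c)] the holonomy of each trap is a restriction of the identity and is undefined at $z=0$.
\end{itemize}

\smallskip
\emph{Step 3: absence of leafwise intersections.}
We claim that $M^\eps$ and $\varphi_{\eps F}(M^\eps)$ have no leafwise intersections when $\eps$ is small. Assume the contrary. Then there are $\eps=\eps_k\to0$ and points $w_k$ such that $w_k$ and $w'_k=\varphi_{\eps F}(w_k)$ lie on one characteristic of $M^\eps$. Passing to a subsequence, we can assume that $w_k$ and $w'_k$ converge to a point $w\in N_i$.

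If $w_k$ and $w'_k$ lie outside $B_0$ and outside the traps, then by (c) they lie on one characteristic of $N_i$. By Proposition \ref{prop:short}, ($*$) applies to them in this case. There are three possibilities for $w$.

Suppose that $w\in B$. Since $F=t$ on $B$, the points $w_k$ and $w'_k$ differ by the shift by $\eps$ along the $y$-axis. By (P2), $t$ and $y$ are constant on the characteristic through $w_k$, which therefore stays in $B_0$ and does not contain $w'_k$. This is a contradiction.

Suppose that $w$ lies neither in $B$ nor in any $B_p$. By ($*$), in a box about $w$ the points $w_k$ and $w'_k$ differ only in the $t$-coordinate. Dividing their difference by $\eps$ and passing to the limit, we see that $\xi_F(w)$ is a multiple of $\p_t$. Hence $w$ is a critical point of $F|_N$, which is impossible.

Finally, suppose that $w\in B_p$, and write $w_k=(z,t,y)$. By \eqref{eq:F},
$$
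w'_k=\big(\varphi_{\eps q}(z),\ t+\eps,\ y+\mu\eps(2t+\eps)\big).
$$
By (a), $|2t+\eps|<\eps/2$. Thus $t<0$ and $\eps/4<t+\eps<3\eps/4$, and both points are outside the traps. Now ($*$) gives $\varphi_{\eps q}(z)=z$. Since $q$ is non-degenerate and $\eps$ is small, $z=0$. Therefore $w'_k$ lies on the line $z=0$, $y=0$ between the two traps. By (c), its characteristic crosses neither of them, and so it does not contain $w_k$. This proves the claim.

\smallskip
\emph{Step 4: the Hamiltonians.}
Set $F_\eps=\eps F\circ\eta_\eps$. These functions are supported in one compact set, and $\|F_\eps\|_{C^0}=O(\eps)$. Since $\varphi_{F_\eps}=\eta_\eps^{-1}\varphi_{\eps F}\eta_\eps$, Step 3 shows that $M$ and $\varphi_{F_\eps}(M)$ have no leafwise intersections for small $\eps$. This proves (ii).

By Gronwall's inequality, $\|D\eta''\|=O(\eps^{-\ell})$, where $\ell$ depends only on the functions $\zeta$. In $B_p$, the function $F\circ\eta''$ vanishes for $|y|\geq r$, and so $\eta'$ is given by \eqref{eq:shear} on the support of $F_\eps$. The flow of $H$ consists of rotations, and $\|\tilde K\|_{C^2}=O(\rho^{-2})$. Hence $\|D\eta'\|=O(\eps^{-18})$ on this support, and $\|F_\eps\|_{C^1}=O(\eps^{1-(\ell+18)})$. By interpolation,
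$$
\|F_\eps\|_{C^\beta}=O\big(\eps^{1-\beta(\ell+18)}\big).
$$
Thus (iii) holds for every $\beta<1/(\ell+18)$. \qed

\section{Proof of Proposition \ref{prop:short}}
\label{sec:pf}

We start with some terminology. A \emph{piece} in a symplectic manifold is a relatively compact subset which, near every point of the manifold, is a finite Boolean combination of sets $\{f\geq0\}$, where the functions $f$ are smooth and have no critical points. Pieces are closed under finite unions, intersections and differences. An injective map defined on a piece is \emph{piecewise symplectic} if its domain splits into finitely many pieces such that the restriction to each of them extends to an open symplectic embedding of a neighborhood of its closure. Such maps send pieces to pieces and are closed under composition and inversion.

Let $g_1,\ldots,g_l\colon A\to X$ be piecewise symplectic maps with disjoint images. A permutation $\pi$ of $\{1,\ldots,l\}$ defines a bijection $\pi_A$ of $X$, which sends $g_k(z)$ to $g_{\pi(k)}(z)$ and fixes all other points. We call it a \emph{permutation of copies} of $A$, and a \emph{swap} when $\pi$ is a transposition.

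We write $\Ham$ for the group of time-one maps of compactly supported time-dependent Hamiltonians. Two theorems of Banyaga, \cite{Ba78}, will be used. The first is fragmentation: for any cover of $X$ by open Darboux balls $O$, the groups $\Ham(O)$ generate $\Ham(X)$. The second is that the kernel of the Calabi homomorphism $\Ham(O)\to\R$ is simple.

\subsection{Holonomy of thin plugs}
Call a bijection $g$ of $X$ \emph{realizable} if there is a shrinking sequence of plugs whose holonomies are restrictions of $g$.

\begin{Lemma}
\label{lemma:realize}
Every finite product of elements of $\Ham(X)$ and even permutations of copies of pieces is realizable.
\end{Lemma}

\begin{proof}
Given a collar and values $c_0<c_1$ of $H$, consider the bijection equal to $\varphi_H$ on the band $\{c_0\leq H\leq c_1\}$ and to the identity elsewhere. We call it a \emph{band map}.

Band maps are realizable. Indeed, set $s=(c_1-c_0)/i$ and consider the teeth $Q(c_0+ks,s)$ for $0\leq k<i$. The teeth with even $k$ have disjoint supports and together form one plug, and so do the teeth with odd $k$. By Lemma \ref{lemma:plug}, the concatenations of these two plugs shrink as $i\to\infty$, and their holonomies are restrictions of the band map.

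The inverse of a band map is a band map. Hence the group $\Rr$ generated by band maps consists of realizable bijections, and it is enough to show that $\Rr$ contains the maps in the lemma.

\smallskip
\emph{Hamiltonian diffeomorphisms.}
Let $O\subset X$ be a Darboux ball. Conjugation by a symplectomorphism preserves the set of band maps, so $\Rr\cap\Ham(O)$ is normal in $\Ham(O)$. Let $H=|z|^2$ on a spherical band in $O$, and let $f$ be a $C^1$-small function supported in $(c_0,c_1)$. The band maps of $H+f(H)$ and of $H$ differ by $\varphi_{f(H)}$. Therefore $\Rr\cap\Ham(O)$ contains a non-trivial element with zero Calabi invariant, and also elements with any sufficiently small Calabi invariant. By Banyaga's theorems, $\Ham(X)\subset\Rr$.

Call a triple of germs of symplectic embeddings $(\R^{2m},p)\to X$ \emph{separated} if the three images of $p$ are distinct. Since $X$ is connected, $\Ham(X)$ acts transitively on separated triples. (It is transitive on triples of distinct points. A symplectic germ fixing a point is joined to its linearization by rescaling, and then to the identity in the linear symplectic group; one cuts off the Hamiltonian generating this path.) We obtain the following.
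\begin{itemize}
\item[($**$)] Given two separated triples at $p$, the corresponding $3$-cycles of copies of $A$ are conjugate by an element of $\Rr$, for all pieces $A$ in some neighborhood of~$p$.
\end{itemize}

\smallskip
\emph{Permutations of five fixed copies.}
Fix symplectic embeddings $g_1,\ldots,g_5$ of an open ball $O\subset\R^{2m}$ into $X$ with disjoint images. Let $\Bb$ be the family of pieces $A$ in $O$ such that $\pi_A\in\Rr$ for all $\pi$ in the alternating group $\Alt_5$. We have
$$
[\pi_A,\pi'_{A'}]=[\pi,\pi']_{A\cap A'},\qquad
\pi_{A\setminus A'}=\pi_A\,\pi_{A\cap A'}^{-1},\qquad
\pi_{A\cup A'}=\pi_{A\setminus A'}\,\pi_{A'} .
$$
Since $\Alt_5$ is perfect, $\Bb$ is closed under intersections, differences and unions. We will show that $\Bb$ contains all pieces in $O$. Band maps in $O$ are regarded as elements of $\Rr$ by means of $g_1$.

Fix $p\in O$ and a short vector $v\neq0$. Let $a_\pm$ be the point reflection about $p\pm v$ on the shell
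$$
\big\{\,|v|/2\leq|z-(p\pm v)|\leq|v|+s\,\big\},
$$
extended by the identity. This is the band map of $H=\frac{\pi}{2}|z-(p\pm v)|^2$. For small $s>0$ the two shells intersect in a lens $L_s$, which is a neighborhood of $p$ shrinking to $p$ as $s\to0$. The sets $L_s$, $a_+(L_s)$ and $a_-(L_s)$ are disjoint. On their union, $a_+$ and $a_-$ act as two different transpositions of three copies of $L_s$. On the complement of the union they have disjoint supports. Hence $[a_+,a_-]$ is a $3$-cycle of copies of $L_s$, for a separated triple independent of $s$. By ($**$), $L_s\in\Bb$ for all small~$s$.

Now let $f(p)=0$ and $df(p)\neq0$, and set $L_s^+=L_s\cap\{f\geq0\}$. Complete a small disc about $p$ in $\{f=0\}$ to an embedded sphere in $O$. Thickening it to one side, we get a band which coincides with $\{f\geq0\}$ near $p$. Rescale its function $H$ so that $\varphi_H(p)\neq p$, and let $a$ be its band map. Near $p$, set $g_0=g_1\varphi_H$. For small $s$, the set $g_0(L_s)$ is disjoint from the other copies of $L_s$. The map $a$ takes $g_1(L_s^+)$ to $g_0(L_s^+)$, and it fixes $g_1(L_s\setminus L_s^+)$, $g_2(L_s)$ and $g_3(L_s)$ pointwise. For $\gamma=(1\,2\,3)_{L_s}$ we therefore have
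$$
a\gamma a^{-1}\gamma^{-1}=\big((0\,2\,3)(1\,3\,2)\big)_{L_s^+}=(1\,0\,2)_{L_s^+}.
$$
By ($**$) again, $L_s^+\in\Bb$ for all small $s$.

It follows that for every piece $A$ in $O$ and every $p\in O$ we have $A\cap L_s\in\Bb$ when $s$ is small. Covering $\bar A$ by finitely many such lenses, we conclude that $A\in\Bb$.

\smallskip
\emph{General permutations.}
It suffices to treat a $3$-cycle defined by maps $g'_1,g'_2,g'_3\colon A\to X$. We are free to subdivide $A$. Hence we may assume that $A$ is a piece in $O$ and that the three maps extend to symplectic embeddings near $\bar A$. For $p\in\bar A$ the points $g'_k(p)$ need not be distinct. Choose two more germs $g'_4$ and $g'_5$ at $p$ such that the triples $(g'_k,g'_4,g'_5)$, $k=1,2,3$, are separated. Let $A'\subset A$ be a piece in a small neighborhood of $p$. Since $A'\in\Bb$, ($**$) shows that the cycles $(k\,4\,5)_{A'}$ for the maps $g'$ belong to $\Rr$. These three cycles generate $\Alt_5$, and so $(1\,2\,3)_{A'}\in\Rr$. By compactness, $A$ is a finite disjoint union of such pieces $A'$.
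\end{proof}

\subsection{The class of the return map}
Let $\Ss$ be the group of bijections of $\R^{2m}$ which are piecewise symplectic on some piece and equal to the identity outside it. The swaps generate a normal subgroup $\Ee\subset\Ss$.

Let $g\in\Ss$ be supported in a piece $A$, and let $\iota\colon A\to\R^{2m}$ be piecewise symplectic. Then
\begin{equation}
\label{eq:move}
\iota g\iota^{-1}\equiv g\pmod\Ee,
\end{equation}
where the left-hand side is extended by the identity. Indeed, when $\iota(A)\cap A=\emptyset$ the two maps are conjugate by a swap, and in general we can compare both with a distant translate of $g$. Since maps with disjoint supports commute, \eqref{eq:move} shows that $\Ss/\Ee$ is abelian. Set
$$
\Kk=\Ss\big/\big(\Ham(\R^{2m})\cdot\Ee\big),
$$
and write this group additively.

A \emph{Hamiltonian structure} on a closed manifold $N^{2m+1}$ is a closed two-form $\omega$ of rank $2m$, together with an orientation of its kernel. By a \emph{disc} in $N$ we mean a closed embedded $2m$-disc which is transverse to the characteristics and admits a symplectic embedding into $\R^{2m}$. A \emph{flow box} is an embedded product $D\times[0,1]$, where $D$ is a disc and the segments $\{z\}\times[0,1]$ are positively oriented characteristic arcs. A \emph{section} is a finite disjoint union $T$ of discs whose interior meets every sufficiently long characteristic arc.

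We will choose discs by the following standard procedure. Let a compact set $Z\subset N$ and finitely many discs be given. Cover $Z$ by finitely many small flow boxes, and treat these one at a time. In a slight enlargement of each, place finitely many tiny discs whose interiors meet all segments of the flow box. Put them at different heights, and away from all discs given or chosen earlier; this is possible because a segment meets a disc in a finite set. The new discs are disjoint from each other and from the given ones. They are arbitrarily small and close to $Z$, and every point of $Z$ is joined to the interior of one of them by an arbitrarily short characteristic arc. In particular, there are sections with arbitrarily short return arcs.

The first return map $P_T$ of a section $T$ is a piecewise symplectic bijection of $T$. To see this, follow the characteristic from $w\in T$ until it returns to the interior of $T$. Let $h_1,\ldots,h_l$ be the holonomy germs at $w$ corresponding to its successive intersections with $T$, with values in slightly enlarged discs. For $w'\in T$ near $w$, we have $P_T(w')=h_k(w')$, where $k$ is the first index with $h_k(w')\in T$.

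Embed $T$ symplectically into $\R^{2m}$, extend $P_T$ by the identity, and let
$$
[N]=[N,\omega]\in\Kk
$$
be the class of the resulting map. By \eqref{eq:move}, it does not depend on the embedding. It is additive under disjoint unions.

\begin{Lemma}
\label{lemma:class}
The class $[N]$ is independent of the section and has the following properties.
\begin{itemize}
\item[(a)] The class of a round sphere in $\R^{2n}$ is zero.
\item[(b)] The class is constant along smooth paths of cohomologous Hamiltonian structures. In particular, it is invariant under isotopies of a co-oriented hypersurface in a symplectic manifold.
\item[(c)] Let $N=N_1\cup N_2$ and $N'=N'_1\cup N'_2$ be decompositions along closed hypersurfaces $Y$ and $Y'$. Suppose that neighborhoods of $Y$ and $Y'$ are identified by an isomorphism of Hamiltonian structures which respects the numbering of the sides. Then
$$
[N]+[N']=[N_1\cup N'_2]+[N'_1\cup N_2].
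$$
\end{itemize}
\end{Lemma}

\begin{proof}
Let $A\subset T$ be a piece which every orbit of $P_T$ meets at bounded intervals, and let $P_A$ be the first return map to $A$, extended by the identity. Let $A_l\subset A$ be the piece on which the return time is $l$. The sets $P_T^k(A_l)$, $0\leq k<l$, partition $T$. For each $l$, the map $P_A^{-1}P_T$ acts on them as a cyclic permutation of $l$ copies of $A_l$. Hence
\begin{equation}
\label{eq:tower}
P_T\equiv P_A\pmod\Ee .
\end{equation}
In particular, two disjoint sections define the same class as their union. Any two sections are disjoint from a third one, and so $[N]$ is well defined.

(a) Take a section whose discs $D_1,\ldots,D_l$ each meet every Hopf circle at most once. Let $A$ be the union over $k$ of the sets of points of $D_k$ whose Hopf circles miss $D_1,\ldots,D_{k-1}$. This is a piece meeting every circle exactly once. Thus $P_A$ is the identity, and \eqref{eq:tower} applies.

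(b) It suffices to show that the class is locally constant along the path. Nearby forms on the path differ by $d\gamma$, where $\gamma$ is $C^\infty$-small. Split $\gamma$ by a fixed partition of unity subordinate to the interiors of flow boxes, and add the summands one at a time. Flow boxes persist under small perturbations of the form. We may therefore assume that the path is constant outside $D'\times[0,1]$ and near the boundary of $D\times[0,1]$, where $D\times[0,1]$ is a flow box for the initial form and $D'$ is a compact subset of the interior of $D$. We may also assume that all forms on the path are non-degenerate on the slices $D\times\{t\}$.

The holonomy from $D\times\{0\}$ to $D\times\{1\}$ is then a path of symplectomorphisms $h_s$, starting at the identity and compactly supported in the interior of $D$. It is Hamiltonian, since $H^1_c$ of an open $2m$-disc vanishes. Choose a section consisting of $D\times\{1\}$ and of discs disjoint from $D'\times[0,1]$. Along the path its return map is $h_sP_T$, and so the class does not change.

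(c) Take metrics for which the identification is an isometry, and let $\kappa>0$ be small. Choose sections $T\subset N$ and $T'\subset N'$ whose discs have diameter less than $\kappa$, whose return arcs have length less than $\kappa$, and which agree in the $10\kappa$-neighborhoods of $Y$ and $Y'$. (First choose discs for the closed $20\kappa$-neighborhood of $Y$ and copy them to $N'$; then add the remaining discs.) Label a disc by $1$ if it meets $N_1$ or $N'_1$, and by $2$ otherwise. The discs of $T$ labeled $1$ and the discs of $T'$ labeled $2$ form a section of $N_1\cup N'_2$. The remaining discs form a section of $N'_1\cup N_2$.

Let $A\subset T$ be the piece consisting of the points $w$ such that $w$ and $P_T^{-1}(w)$ have different labels. It lies within $3\kappa$ of $Y$ and is identified with the analogous piece $A'\subset T'$. Let $\tau$ be the swap of $A$ and $A'$. Regluing replaces the end of a return arc by its twin exactly when the label changes along the arc. Hence the return map of the two new sections together is $\tau\circ(P_T\sqcup P_{T'})$.
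\end{proof}

\subsection{Vanishing of the class}

\begin{Lemma}
\label{lemma:boundary}
If $V^{2n}$ is a compact symplectic manifold with boundary, then $[\p V]=0$.
\end{Lemma}

\begin{proof}
Let $f$ be a Morse function on $V$ with distinct critical values, for which $\p V$ is the regular maximal level. Orient the characteristics of the levels by $\xi_f$. By Lemma \ref{lemma:class}(b), the class of a regular level can change only when a critical value is crossed. We claim that the jump at a critical point of index $k$ is an element $d_k\in\Kk$ which depends only on $k$, and not on $V$ or $f$.

Fix a diagonal non-degenerate quadratic form $q_k$ of index $k$ on $\R^{2n}$. It is invariant under a reflection, so a Morse chart at a critical point $p$ of index $k$ can be chosen to preserve orientation. Hence, after changing $f$ by an isotopy supported near $p$, we have $f=f(p)+q_k$ in a Darboux chart. This does not affect the classes of the regular levels. Let $\chi$ be a cut-off function supported in a small ball about $p$ and equal to one near $p$. For small $\eps>0$, the levels $f=f(p)\pm\eps$ are isotopic to
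$$
N_\pm=\{f=f(p)\pm\eps\chi\}
$$
through the hypersurfaces $f=f(p)\pm\eps(s+(1-s)\chi)$, $s\in[0,1]$. The jump is thus $[N_+]-[N_-]$.

Given another critical point of index $k$, possibly on another manifold, construct $N'_\pm$ with the same ball, the same $\chi$ and the same $\eps$. Cutting along the boundary of the ball, we get $N_\pm=I_\pm\cup E$ and $N'_\pm=I_\pm\cup E'$, with common inner parts $I_\pm$. Lemma \ref{lemma:class}(c) gives $[N_+]+[N'_-]=[N'_+]+[N_-]$, which proves the claim.

By Lemma \ref{lemma:class}(a), $d_0=0$. For $0\leq k<2n$, modify the function $|z|^2$ inside a spherical shell in $\R^{2n}$ by creating a cancelling pair of critical points of indices $k$ and $k+1$. Both boundary spheres have class zero, so $d_k+d_{k+1}=0$. Thus all jumps vanish. Since the levels below the minimum of $f$ are empty, $[\p V]=0$.
\end{proof}

This already covers all closed connected hypersurfaces in $\R^{2n}$. For the general case we use Gromov's $h$-principle; see \cite[Chap.\ 10]{EM}. It states that on an open manifold the inclusion of the space of symplectic forms in a given cohomology class into the space of non-degenerate two-forms is a weak homotopy equivalence. The first half of the next proof is the known construction of almost complex fillings (see, e.g., \cite{Kr}), with a cohomology class carried along. For the second half, compare \cite{McD}.

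\begin{Lemma}
\label{lemma:zero}
For every Hamiltonian structure $\omega$ on a closed connected manifold $N^{2n-1}$, $n\geq2$, we have $[N,\omega]=0$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be a one-form positive on $\ker\omega$. The form $\sigma_0=\omega+d(r\gamma)$ is symplectic on $N\times(-\eps,\eps)$, where $r$ is the second coordinate and $\eps$ is small. Let $J_0$ be a compatible almost complex structure.

Choose a map $N\to(\C P^\infty)^l$ which is onto on $H^2(\,\cdot\,;\R)$. The complex bordism ring vanishes in odd degrees, \cite{Mi}. By the Atiyah--Hirzebruch spectral sequence, so does the complex bordism of $(\C P^\infty)^l$. Thus $N=\p V$ for a compact connected manifold $V$ such that $J_0$ extends to a stable complex structure on $V$ and $[\omega]$ extends to a class $\mathfrak a\in H^2(V;\R)$. We identify a collar of $\p V$ with $N\times(-\eps,0]$.

For dimension reasons, the stable complex structure is represented by a complex bundle $E$ of rank $n$. This bundle equals $(TV,J_0)$ over the collar and is stably isomorphic to $TV$, as an oriented real bundle, relative to the collar. The space $SO/SO(2n)$ is $(2n-1)$-connected, with $\pi_{2n}={\mathbb Z}$. Hence the only obstruction to an actual isomorphism is an integer. It is half the difference between the Euler numbers of $E$ and $TV$ relative to the outward normal. Taking a connected sum with a stably parallelized $S^1\times S^{2n-1}$ or $S^2\times S^{2n-2}$ preserves the first number and changes the second by $-2$ or $+2$, respectively. We may therefore assume that $J_0$ extends to an almost complex structure on $V$. Then $\sigma_0$, after decreasing $\eps$, extends to a non-degenerate two-form on the open manifold $\hat V=V\cup(N\times[0,\eps))$.

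By the $h$-principle on $\hat V$, this form is homotopic to a symplectic form $\sigma_1$ in the class $\mathfrak a$. By the $h$-principle on $N\times(-\eps,\eps)$, the forms $\sigma_0$ and $\sigma_1$ are joined there by a path of cohomologous symplectic forms. Restricting the path to $N$ and applying Lemmas \ref{lemma:class}(b) and \ref{lemma:boundary}, we obtain $[N,\omega]=[N,\sigma_1|_N]=0$.
\end{proof}

\subsection{Construction of the plugs}
We can now prove Proposition \ref{prop:short}. Orient the characteristics of $N$, choose a section $T$ whose return arcs have length less than $\delta$, and embed $T$ into $\R^{2m}$. By Lemma \ref{lemma:zero},
\begin{equation}
\label{eq:word}
P_T^{-1}=h\,\tau_1\cdots\tau_l ,
\end{equation}
where $h\in\Ham(\R^{2m})$ and $\tau_k$ is the swap of a piece $A_k$ with $\tau_k(A_k)$. By fragmentation, $h$ is a product of Hamiltonian diffeomorphisms of tiny balls. By \eqref{eq:move}, we can translate each factor into the interior of $T$ at the cost of changing the swaps. Thus we may assume that $h$ is generated by a Hamiltonian supported in the interior of $T$.

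The swaps need not be supported in $T$, and they are odd permutations. We deal with both difficulties by enlarging the transversal. Let $C\subset\R^{2m}$ be a cube containing $T$ and the supports of all $\tau_k$. Fix a flow box $D\times[0,1]$ in $N\setminus T$. Cut $C$ into finitely many pieces, each of which can be translated into $D$, and assign to each piece three slices $D\times\{t\}$, all slices being distinct. We obtain piecewise symplectic maps $\iota_0$, $\iota_1$ and $\iota_2$ from $C$ to the union of the slices. Their images are disjoint, and $\iota_1(z)$ and $\iota_2(z)$ always lie on the same segment of the flow box. Redefine $\iota_0$ on $T\subset C$ to be the original inclusion of $T$ into $N$.

The discs of $T$ and the chosen slices lie in one connected transversal. Indeed, enlarge them slightly and join their boundaries by disjoint embedded arcs, which leave the discs tangentially and otherwise avoid them. Since $\dim N\geq3$, generic arcs are nowhere tangent to the characteristics. Along each arc, choose a field of hyperplanes which contain the tangent to the arc, are transverse to the characteristics, and are tangent to the discs at the end points. This is possible because such hyperplanes form an affine space at every point. Thickening the arcs along these fields, we get a compact connected transverse hypersurface with boundary. Let $X$ be its interior.

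Transport \eqref{eq:word} to $X$ by means of $\iota_0$. Then $h\in\Ham(X)$. Let $\tau'_k$ be the swap of $\iota_1(A_k)$ and $\iota_2(A_k)$. It commutes with $h$ and with $\tau_1,\ldots,\tau_l$, and $\tau_k\tau'_k$ is an even permutation of four copies of $A_k$. By Lemma \ref{lemma:realize}, the bijection
$$
g=h\,(\tau_1\tau'_1)\cdots(\tau_l\tau'_l)=P_T^{-1}\,\tau'_1\cdots\tau'_l
$$
is realizable. It equals $P_T^{-1}$ on $T$. Every other point of $X$ is either fixed by $g$ or moved along a segment of the flow box $D\times[0,1]\subset N\setminus T$.

Let $Q_i$ be a shrinking sequence of plugs realizing $g$. Take a box $B=X\times(-1,2)\times(-a,a)$, relatively compact in a larger box, in which $X$ is the slice $\{t=1/2,\ y=0\}$ and $\p_t$ is positively oriented. Discarding finitely many plugs, we can assume that they all differ from $\{y=0\}$ only inside
$$
B_0=X_0\times[0,1]\times[-a/2,a/2],
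$$
where $X_0\subset X$ is a compact set containing $T$.

The set $N\setminus T$ is partitioned into open return arcs, each of length less than $\delta$. For every $z\in X$, the points $(z,0,0)$ and $(g(z),1,0)$ lie on the same return arc. Indeed, if $z\in T$, then both lie on the arc from $P_T^{-1}(z)$ to $z$. If $z\notin T$, then both lie on the arc through $z$ and $g(z)$.

Now consider an arc of a characteristic of $N_i$ with end points outside $B_0$. It consists of finitely many characteristic arcs of $N\setminus B_0$, which do not meet $T$, separated by passages through $B_0$. Each passage leads from a point $(z,0,0)$ to $(g(z),1,0)$. Hence the two end points lie on the same return arc of $N$. This completes the proof of Proposition \ref{prop:short}. \qed

\end{document}
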